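\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\EC}{\overset{E}{\longrightarrow}}
\newcommand{\CC}{\overset{C}{\longrightarrow}}
\newcommand{\Per}{\operatorname{Per}}

\begin{document}

\title{A short proof of the spectral stability of the Steklov problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferrero and Lamberti proved that the resolvent operators of the Steklov
problem converge compactly when a domain is approximated by uniformly
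Lipschitz domains with converging perimeters. We give a short,
self-contained proof of their theorem, with the same hypotheses and the same
connecting system. The boundary integrals are handled by the compactness of
the trace on a fixed box. Compact convergence then follows from a single
identity, obtained by testing the equation with the error. The same argument
covers oscillating boundaries, for which a weight appears in the limit.
\end{abstract}

\maketitle

\noindent{\bf Keywords:} Steklov eigenvalues, domain perturbation, compact
convergence, oscillating boundaries.

\smallskip
\noindent{\bf 2020 Mathematics Subject Classification:} 35P05, 35J25, 35B20,
47A58.

\section{Introduction}

Let $\Omega$ be a bounded Lipschitz domain in $\R^N$, $N\ge2$. This note is
concerned with the dependence on $\Omega$ of the Steklov problem
\begin{equation}\label{eq:steklov}
\begin{cases}
\Delta u=0 & \text{in }\Omega,\\
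u_\nu=\lambda u & \text{on }\partial\Omega .
\end{cases}
\end{equation}
A number $\lambda$ is an eigenvalue if some nonzero $u\in H^1(\Omega)$
satisfies $\int_\Omega\nabla u\cdot\nabla v\,dx=\lambda\int_{\partial\Omega}uv\,dS$
for all $v\in H^1(\Omega)$. Listed with multiplicity, the eigenvalues form a
divergent sequence $0=\lambda_0<\lambda_1\le\lambda_2\le\dots$

Suppose that $\Omega$ is approximated by domains $\Omega_\eps$ whose
boundaries, in finitely many fixed charts, are graphs of uniformly convergent
functions with bounded Lipschitz constants. If the perimeters converge, so do
the eigenvalues, by a result of Bogosel \cite{Bo}. Ferrero and Lamberti
\cite[Theorem~3.1]{FL} proved more: the resolvent operators $S_\eps$ on
$H^1(\Omega_\eps)$ converge compactly, in the sense of Stummel and Vainikko
\cite{St,Va}, with respect to explicit operators
$E_\eps:H^1(\Omega)\to H^1(\Omega_\eps)$. This gives strong convergence of the
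eigenfunctions as well.

The proof in \cite{FL} builds a second family of operators, from
$H^1(\Omega_\eps)$ back to $H^1(\Omega)$, and compares the two families on the
overlaps of the charts, with the help of a lemma and several estimates from
\cite{FL4}. It then establishes, in three separate lemmas, weak convergence of
the solutions, strong convergence, and precompactness. The three lemmas are
reworked for oscillating boundaries.

Our aim is a proof that needs none of these steps. Denote by $\beta_\eps$ the
boundary form and by $(\cdot,\cdot)_\eps$ the sum of $\beta_\eps$ and the
Dirichlet form, so that $(S_\eps w,v)_\eps=\beta_\eps(w,v)$. The index $0$
refers to $\Omega$. If $w_\eps$ converges weakly to $w$, we test the equation
with the error $z_\eps=S_\eps w_\eps-E_\eps S_0w$. Whatever the weak limit $z$
of $z_\eps$ may be,
\[
\|z_\eps\|_\eps^2=\beta_\eps(w_\eps,z_\eps)-(E_\eps S_0w,z_\eps)_\eps
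\ \longrightarrow\ \beta_0(w,z)-(S_0w,z)_0=0 .
\]
This line gives both halves of compact convergence. Its justification rests on
two facts. First, $E_\eps u$ converges strongly to $u$, because it differs
from $u$ only in a thin layer. Second, $\beta_\eps$ passes to the limit when
both arguments converge weakly; this is checked in one chart at a time, by a
vertical shear onto a fixed box. No extension operator is used. Apart from the
basic calculus of Sobolev functions on Lipschitz domains, we rely only on weak
compactness, the compactness of the trace, and the spectral theorem.

The ingredients have precedents. Convergence of integrals over moving
boundaries, as in Lemma~\ref{l:trace}, appears in several forms in
\cite{DD,AB,Bo}. The version closest to ours is that of Bucur and Nahon
\cite[Section~2]{BN}. They prove it in the plane for functions extended to
$\R^2$, and combine it with uniform extension operators and the minimax
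principle to obtain convergence of weighted eigenvalues. Stability results for
domains that need not be uniformly Lipschitz can be found in \cite{BGT,GKL}.
Describing compact convergence through weak and strong convergence in varying
spaces follows Zhikov \cite{Zh} and Kuwae and Shioya \cite{KS}, and testing
with the error is a familiar device of variational convergence. Our
contribution is the direct route from these ideas to the full theorem of
\cite{FL}.

Section~\ref{s:prelim} fixes the setting, and Section~\ref{s:main} states the
stability theorem together with its two companions from \cite{FL}, on weighted
limits and on degeneration. Section~\ref{s:proof} proves the first two
theorems at once, and Section~\ref{s:degenerate} proves the third. The
application to periodic profiles in \cite[Theorem~3.5]{FL} is not revisited.

\section{Preliminaries and notation}\label{s:prelim}

\subsection{Compact and spectral convergence}
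Let $\mathcal H_\eps$, $0\le\eps\le\eps_0$, be real Hilbert spaces with norms
$\|\cdot\|_\eps$. Linear maps $E_\eps:\mathcal H_0\to\mathcal H_\eps$ form a
\emph{connecting system} if $\|E_\eps u\|_\eps\to\|u\|_0$ as $\eps\to0$ for
all $u\in\mathcal H_0$. We write $u_\eps\EC u$ if
$\|u_\eps-E_\eps u\|_\eps\to0$. Let $S_\eps$ be compact, self-adjoint,
non-negative operators on $\mathcal H_\eps$, with positive eigenvalues
$\mu_0^\eps\ge\mu_1^\eps\ge\dots$ listed with multiplicity.

\begin{definition}\label{d:compact}
$S_\eps$ \emph{converges compactly} to $S_0$, in symbols $S_\eps\CC S_0$, if
\begin{itemize}
\item[(a)] $w_\eps\EC w$ implies $S_\eps w_\eps\EC S_0w$;
\item[(b)] whenever $\|w_\eps\|_\eps=1$, every sequence $\eps\to0$ has a
subsequence along which $S_\eps w_\eps$ is $E$-convergent.
\end{itemize}
\end{definition}

\begin{definition}\label{d:spectral}
$S_\eps$ \emph{converges spectrally} to $S_0$ if the following holds for any
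choice of orthonormal eigenfunctions $e_n^\eps$ associated with $\mu_n^\eps$,
$n\ge0$.
\begin{itemize}
\item[(i)] $\mu_n^\eps\to\mu_n^0$ for all $n$.
\item[(ii)] Every sequence $\eps\to0$ has a subsequence along which
$e_n^\eps\EC e_n$ for all $n$, where the $e_n$ are orthonormal eigenfunctions
of $S_0$ associated with $\mu_n^0$.
\item[(iii)] Let $I$ be a finite set of indices such that $\mu_k^0\ne\mu_l^0$
for $k\in I$, $l\notin I$. Let $f_k$, $k\in I$, be orthonormal eigenfunctions
associated with $\mu_k^0$. Then there are orthonormal
$v_k^\eps\in\operatorname{span}\{e_l^\eps:l\in I\}$, $k\in I$, with
$v_k^\eps\EC f_k$.
\end{itemize}
\end{definition}

\subsection{Classes of domains}
As in \cite{BL,FL}, an \emph{atlas} $\mathcal A$ consists of a number
$\rho>0$, integers $s'<s$, bounded open cuboids $V_1,\dots,V_s$, and rotations
$r_j$ such that $r_j(V_j)=W_j\times(a_j,b_j)$ with $W_j$ a box in $\R^{N-1}$.
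A bounded domain $\Omega$ is of class $C^{0,1}(\mathcal A)$ if:
\begin{itemize}
\item the sets $\{x\in V_j:d(x,\partial V_j)>\rho\}$ cover $\Omega$, and each
of them meets $\Omega$;
\item $V_j$ meets $\partial\Omega$ exactly when $j\le s'$, so that
$V_j\subset\Omega$ for $j>s'$;
\item for $j\le s'$ there is a Lipschitz function
$g_j:\overline{W_j}\to[a_j+\rho,b_j-\rho]$ with
\[
r_j(\Omega\cap V_j)=\{(x',x_N):x'\in W_j,\ a_j<x_N<g_j(x')\}.
\]
\end{itemize}
When working in $V_j$ we use the rotated coordinates and omit $r_j$.

Throughout, $\Omega_0=\Omega$ and $\Omega_\eps$, $0<\eps\le\eps_0$, are of
class $C^{0,1}(\mathcal A)$ for one atlas $\mathcal A$, and are described by
functions $g_j$ and $g_{\eps,j}$. The surface elements are
\[
J_j=\sqrt{1+|\nabla g_j|^2},\qquad J_{\eps,j}=\sqrt{1+|\nabla g_{\eps,j}|^2}.
\]
We fix a ball $B_R=\{|x|<R\}$ containing all the $V_j$, and functions
$\psi_j\in C_c^\infty(V_j)$ whose sum is $1$ on the closure of
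$\bigcup_{\eps\ge0}\Omega_\eps$. Lebesgue measure is denoted by $|\cdot|$.

\subsection{The functional setting}
Let $\gamma\in L^\infty(\partial\Omega)$ satisfy $\gamma\ge1$. We set
\[
\beta_\eps(u,v)=\int_{\partial\Omega_\eps}uv\,dS\quad(\eps>0),\qquad
\beta_0(u,v)=\int_{\partial\Omega}\gamma\,uv\,dS,
\]
and for $\eps\ge0$ we endow $\mathcal H_\eps=H^1(\Omega_\eps)$ with the scalar
product
\[
(u,v)_\eps=\int_{\Omega_\eps}\nabla u\cdot\nabla v\,dx+\beta_\eps(u,v).
\]
The divergence theorem for the field $u^2x$, followed by Young's inequality,
gives
\[
N\int_{\Omega_\eps}u^2\,dx\le R\int_{\partial\Omega_\eps}u^2\,dS
+\int_{\Omega_\eps}u^2\,dx+R^2\int_{\Omega_\eps}|\nabla u|^2\,dx .
\]
Since $N\ge2$, it follows that
\begin{equation}\label{eq:friedrichs}
\|u\|_{H^1(\Omega_\eps)}^2\le(1+R+R^2)\,\|u\|_\eps^2 .
\end{equation}
By the trace theorem, $\|\cdot\|_\eps$ is therefore an equivalent norm on
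$H^1(\Omega_\eps)$. The \emph{resolvent operator} $S_\eps$ on
$\mathcal H_\eps$ is defined by
\begin{equation}\label{eq:resolvent}
(S_\eps w,v)_\eps=\beta_\eps(w,v)\qquad\text{for all }v\in\mathcal H_\eps .
\end{equation}
It is self-adjoint and $0\le S_\eps\le1$. It is compact and of infinite rank,
because the trace operator is. Its positive eigenvalues are
$\mu_n^\eps=1/(1+\lambda_n^\eps)$. Here $\lambda_n^\eps$ are the Steklov
eigenvalues of $\Omega_\eps$ if $\eps>0$, and $\lambda_n^0$ are those of
\eqref{eq:steklov} with the boundary condition $u_\nu=\lambda\gamma u$. The
eigenfunctions of $S_\eps$ and of the boundary value problem are the same.

\subsection{Domain perturbations and the connecting system}
The basic hypothesis is that, for some constant $L$ and all small $\eps$,
\begin{equation}\label{eq:A}
\kappa_\eps:=\max_{j\le s'}\|g_{\eps,j}-g_j\|_{L^\infty(W_j)}\to0,
\qquad |\nabla g_{\eps,j}|,\ |\nabla g_j|\le L\quad\text{a.e. in }W_j .
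\end{equation}
We recall the operators $E_\eps$ of \cite{FL}, whose construction goes back to
\cite{AL}. Fix $\hat k>4$, put $k_\eps=\hat k\kappa_\eps$, and let $\eps$ be
so small that $k_\eps<\rho$. For $j\le s'$ and $x\in\Omega_\eps\cap V_j$ set
\[
\Psi_{\eps,j}(x)=\big(x',\,x_N-h_{\eps,j}(x)\big),\qquad
h_{\eps,j}(x)=\big(g_{\eps,j}(x')-g_j(x')\big)
\Big(1+\frac{x_N-g_{\eps,j}(x')}{k_\eps}\Big)_+^2 ,
\]
with $h_{\eps,j}=0$ if $\kappa_\eps=0$. The last bracket is at most $1$, so
\begin{equation}\label{eq:h}
|\partial_{x_N}h_{\eps,j}|\le 2/\hat k<1/2,\qquad
|\nabla_{x'}h_{\eps,j}|\le3L .
\end{equation}
Thus $\Psi_{\eps,j}$ is a bi-Lipschitz map of $\Omega_\eps\cap V_j$ onto
$\Omega\cap V_j$. It is the identity on
\[
K_{\eps,j}=\{x\in V_j:x_N<g_{\eps,j}(x')-k_\eps\}.
\]
For $u\in H^1(\Omega)$ we define, extending each term by zero outside $V_j$,
\begin{equation}\label{eq:E}
E_\eps u=\sum_{j\le s'}(\psi_ju)\circ\Psi_{\eps,j}+\sum_{j>s'}\psi_ju .
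\end{equation}
Each term vanishes near $\Omega_\eps\cap\partial V_j$, hence
$E_\eps u\in H^1(\Omega_\eps)$.

\section{Main results}\label{s:main}

The first statement is \cite[Theorem~3.1]{FL}.

\begin{theorem}\label{t:stable}
Assume \eqref{eq:A} and
\begin{equation}\label{eq:P}
\Per(\Omega_\eps)\to\Per(\Omega)\qquad\text{as }\eps\to0,
\end{equation}
and take $\gamma\equiv1$. Then the operators \eqref{eq:E} form a connecting
system, and $S_\eps$ converges to $S_0$ compactly and spectrally. In
particular, $\lambda_n^\eps\to\lambda_n$ for all $n$. Moreover, $u_\eps\EC u$
if and only if
\begin{equation}\label{eq:strong}
\|u_\eps-u\|_{H^1(\Omega_\eps\cap\Omega)}^2
+\int_{\Omega_\eps\setminus\Omega}\big(u_\eps^2+|\nabla u_\eps|^2\big)\,dx\to0 .
\end{equation}
\end{theorem}

In the second statement, which is \cite[Theorem~3.2]{FL}, condition
\eqref{eq:P} is relaxed to
\begin{equation}\label{eq:W}
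J_{\eps,j}\wto\gamma_j\quad\text{weakly in }L^1(W_j),\qquad j\le s'.
\end{equation}
The weight is then given by
\begin{equation}\label{eq:gamma}
\gamma(x',g_j(x'))=\gamma_j(x')/J_j(x')\qquad\text{on }\partial\Omega\cap V_j .
\end{equation}
Lemma~\ref{l:weight} shows that this definition is consistent.

\begin{theorem}\label{t:weighted}
Assume \eqref{eq:A} and \eqref{eq:W}, and let $\gamma$ be given by
\eqref{eq:gamma}. Then the conclusions of Theorem~\ref{t:stable} hold, with
$\lambda_n^0$ in place of $\lambda_n$.
\end{theorem}

The third statement contains \cite[Theorem~3.3]{FL}, where the hypothesis is
imposed in every chart and $\kappa_\eps\to0$ is also required.

\begin{theorem}\label{t:degenerate}
Suppose that for some $j\le s'$ and all $t>0$ we have
$|\{x'\in W_j:J_{\eps,j}(x')\le t\}|\to0$ as $\eps\to0$. Then
$\lambda_n^\eps\to0$ for all $n$.
\end{theorem}

\section{Proof of Theorems \ref{t:stable} and \ref{t:weighted}}\label{s:proof}

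In this section \eqref{eq:A} is in force and $\eps$ runs through an arbitrary
sequence tending to zero. Since the $J_{\eps,j}$ are uniformly bounded,
\eqref{eq:W} is equivalent to weak$^*$ convergence in $L^\infty(W_j)$. Our
first lemma shows that Theorem~\ref{t:stable} is a special case of
Theorem~\ref{t:weighted}.

\begin{lemma}\label{l:weight}
If \eqref{eq:W} holds, then \eqref{eq:gamma} defines a function
$\gamma\in L^\infty(\partial\Omega)$ with $\gamma\ge1$. If \eqref{eq:P} holds,
then \eqref{eq:W} holds with $\gamma\equiv1$.
\end{lemma}

\begin{proof}
Assume \eqref{eq:W}. For $f\in C_c(V_j)$,
\[
\int_{\partial\Omega_\eps}f\,dS=\int_{W_j}f(x',g_{\eps,j})\,J_{\eps,j}\,dx'
\ \longrightarrow\ \int_{\partial\Omega\cap V_j}f\,\frac{\gamma_j}{J_j}\,dS .
\]
The left-hand side does not depend on the chart, so the bounded functions
$\gamma_j/J_j$ agree a.e.\ on overlaps. Taking $f=\psi_j$ and summing, we also
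get $\Per(\Omega_\eps)\to\int_{\partial\Omega}\gamma\,dS$. By \eqref{eq:A},
$\nabla g_{\eps,j}$ converges weakly$^*$ to $\nabla g_j$. Passing to the limit
in the Cauchy--Schwarz inequality
$J_{\eps,j}J_j\ge1+\nabla g_{\eps,j}\cdot\nabla g_j$ gives
$\gamma_jJ_j\ge J_j^2$, that is, $\gamma\ge1$.

Now assume \eqref{eq:P}. Every subsequence has a further subsequence
satisfying \eqref{eq:W}. Its weight satisfies $\gamma\ge1$ and
$\int_{\partial\Omega}\gamma\,dS=\Per(\Omega)$, so $\gamma\equiv1$. Hence
$J_{\eps,j}\wto J_j$ along the whole sequence.
\end{proof}

From now on we assume \eqref{eq:W}. For $u\in H^1(\Omega_\eps)$, $\eps\ge0$,
let $\tilde u\in L^2(\R^N;\R^{N+1})$ be equal to $(u,\nabla u)$ in
$\Omega_\eps$ and to zero elsewhere. For $u_\eps\in H^1(\Omega_\eps)$ and
$u\in H^1(\Omega)$ we write
\[
u_\eps\wto u\quad\text{if }\tilde u_\eps\to\tilde u\text{ weakly in }L^2,
\qquad
u_\eps\to u\quad\text{if }\tilde u_\eps\to\tilde u\text{ strongly in }L^2 .
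\]

\begin{lemma}\label{l:interior}
{\rm(i)} If $\|u_\eps\|_\eps$ is bounded, then along a subsequence
$u_\eps\wto u$ for some $u\in H^1(\Omega)$.

{\rm(ii)} $E_\eps u\to u$ for every $u\in H^1(\Omega)$.
\end{lemma}

\begin{proof}
(i) By \eqref{eq:friedrichs}, a subsequence of $\tilde u_\eps$ has a weak
limit $(u,F)$ in $L^2$. Each point of $\Omega_\eps\triangle\Omega$ lies in
some $V_j$, $j\le s'$, between the graphs of $g_j$ and $g_{\eps,j}$. Hence
$|\Omega_\eps\triangle\Omega|\to0$, and each compact subset of $\Omega$ lies
in $\Omega_\eps$ for small $\eps$. The first fact gives $(u,F)=0$ outside
$\Omega$, and the second gives $F=\nabla u$ in $\Omega$.

(ii) It suffices to show that $f_\eps:=f\circ\Psi_{\eps,j}\to f$ for
$f=\psi_ju$, $j\le s'$. The two functions coincide on $K_{\eps,j}$. The map
$\Psi_{\eps,j}$ sends the rest of $\Omega_\eps\cap V_j$ onto the layer
$A_\eps=(\Omega\cap V_j)\setminus K_{\eps,j}$, and
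$|A_\eps|\le(k_\eps+\kappa_\eps)|W_j|\to0$. By \eqref{eq:h}, its differential
is uniformly bounded and its Jacobian is at least $1/2$. A change of variables
therefore gives
$\|\tilde f_\eps-\tilde f\|_{L^2(\R^N)}\le C\|\tilde f\|_{L^2(A_\eps)}\to0$,
with $C$ independent of $\eps$.
\end{proof}

\begin{lemma}\label{l:trace}
If $u_\eps\wto u$ and $v_\eps\wto v$, then
$\beta_\eps(u_\eps,v_\eps)\to\beta_0(u,v)$.
\end{lemma}

\begin{proof}
Fix $j\le s'$. On the box $Q=W_j\times(-\rho,0)$ define
\[
U_\eps(x',t)=u_\eps\big(x',g_{\eps,j}(x')+t\big),\qquad
U(x',t)=u\big(x',g_j(x')+t\big).
\]
These shears preserve volume and are uniformly Lipschitz, so $U_\eps$ is
bounded in $H^1(Q)$. For $\phi\in C_c(Q)$, with all functions extended by
zero,
\[
\int_QU_\eps\phi=\int_{V_j}u_\eps(x)\,\phi\big(x',x_N-g_{\eps,j}(x')\big)\,dx
\ \longrightarrow\ \int_{V_j}u(x)\,\phi\big(x',x_N-g_j(x')\big)\,dx
=\int_QU\phi ,
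\]
because the first factor converges weakly and the second uniformly. Thus
$U_\eps$ converges to $U$ weakly in $H^1(Q)$. The trace on the face $t=0$ is
compact, so
\[
u_\eps(x',g_{\eps,j})\to u(x',g_j)\qquad\text{strongly in }L^2(W_j).
\]
The same holds for $v_\eps$. Hence $(\psi_ju_\eps v_\eps)(x',g_{\eps,j})$
converges strongly in $L^1(W_j)$, while $J_{\eps,j}$ converges weakly$^*$ in
$L^\infty(W_j)$. Summing over $j$,
\begin{align*}
\beta_\eps(u_\eps,v_\eps)
&=\sum_{j\le s'}\int_{W_j}(\psi_ju_\eps v_\eps)(x',g_{\eps,j})\,J_{\eps,j}\,dx'\\
&\longrightarrow\ \sum_{j\le s'}\int_{W_j}(\psi_juv)(x',g_j)\,\gamma_j\,dx'
=\beta_0(u,v).\qedhere
\end{align*}
\end{proof}

{\bf End of the proof of Theorem \ref{t:weighted}.}

\medskip
{\bf Step 1: the connecting system.} In the Dirichlet integral we may pair a
strongly convergent gradient with a weakly convergent one. Together with
Lemma~\ref{l:trace}, this shows that
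\begin{equation}\label{eq:pair}
u_\eps\to u\ \text{ and }\ v_\eps\wto v
\quad\Longrightarrow\quad(u_\eps,v_\eps)_\eps\to(u,v)_0 .
\end{equation}
By Lemma~\ref{l:interior}\,(ii), it follows that
$\|E_\eps u\|_\eps\to\|u\|_0$. Moreover, $\|v_\eps\|_\eps$ tends to zero if
and only if $v_\eps\to0$, by \eqref{eq:friedrichs} and \eqref{eq:pair}. With
$v_\eps=u_\eps-E_\eps u$ we obtain
\begin{equation}\label{eq:equiv}
u_\eps\EC u\quad\Longleftrightarrow\quad u_\eps\to u .
\end{equation}
The right-hand side is equivalent to \eqref{eq:strong}, since
$|\Omega\setminus\Omega_\eps|\to0$.

\medskip
{\bf Step 2: compact convergence.} We claim that
\begin{equation}\label{eq:key}
w_\eps\wto w\quad\Longrightarrow\quad S_\eps w_\eps\EC S_0w .
\end{equation}
Put $z_\eps=S_\eps w_\eps-E_\eps S_0w$. The norms $\|w_\eps\|_\eps$ are
bounded, by weak convergence and Lemma~\ref{l:trace}. Since
$\|S_\eps\|\le1$, the norms $\|z_\eps\|_\eps$ are bounded too. By
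Lemma~\ref{l:interior}\,(i), every subsequence has a further subsequence along
which $z_\eps\wto z$ for some $z\in H^1(\Omega)$. Along it,
\eqref{eq:resolvent}, Lemma~\ref{l:trace} and \eqref{eq:pair} give
\[
\|z_\eps\|_\eps^2=\beta_\eps(w_\eps,z_\eps)-(E_\eps S_0w,z_\eps)_\eps
\ \longrightarrow\ \beta_0(w,z)-(S_0w,z)_0=0 .
\]
This proves \eqref{eq:key}. Condition (a) of Definition~\ref{d:compact}
follows from \eqref{eq:key} and \eqref{eq:equiv}. Condition (b) follows from
\eqref{eq:key} and Lemma~\ref{l:interior}\,(i). Hence $S_\eps\CC S_0$.

\medskip
{\bf Step 3: spectral convergence.} In \cite{FL} this step is a reference to
the abstract result \cite[Theorem~6.3]{Va}. To keep the proof self-contained,
we include the classical induction (compare \cite{OSY,KS}).

By Lemma~\ref{l:interior}\,(i) and a diagonal argument, along a subsequence we
have $\mu_n^\eps\to\bar\mu_n$ and $e_n^\eps\wto e_n$ for all $n$. By
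\eqref{eq:key}, $\mu_n^\eps e_n^\eps\EC S_0e_n$. Hence $S_0e_n=\bar\mu_ne_n$,
and $e_n^\eps\EC e_n$ whenever $\bar\mu_n>0$. By \eqref{eq:pair} and
\eqref{eq:equiv}, the $e_n$ with $\bar\mu_n>0$ are orthonormal.

Let $n\ge0$ and suppose that $\bar\mu_k=\mu_k^0$ for all $k<n$. Choose a unit
eigenfunction $f$ of $S_0$ associated with $\mu_n^0$ and orthogonal to
$e_0,\dots,e_{n-1}$. By the spectral theorem,
\[
\beta_\eps(E_\eps f,E_\eps f)\le\mu_n^\eps\,\|E_\eps f\|_\eps^2
+\sum_{k<n}(E_\eps f,e_k^\eps)_\eps^2 .
\]
In the limit this gives $\mu_n^0\le\bar\mu_n$. In particular $\bar\mu_n>0$, so
$e_n$ is a unit vector orthogonal to $e_0,\dots,e_{n-1}$. Therefore
$\bar\mu_n=(S_0e_n,e_n)_0\le\mu_n^0$. By induction, $\bar\mu_n=\mu_n^0$ for
all $n$. The initial sequence was arbitrary, so (i) and (ii) of
Definition~\ref{d:spectral} hold.

For (iii), let $P_\eps$ be the orthogonal projection onto
$\operatorname{span}\{e_l^\eps:l\in I\}$. Along any subsequence as in (ii) we
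have $f_k\in\operatorname{span}\{e_l:l\in I\}$, and so
\[
P_\eps E_\eps f_k=\sum_{l\in I}(E_\eps f_k,e_l^\eps)_\eps\,e_l^\eps
\ \EC\ \sum_{l\in I}(f_k,e_l)_0\,e_l=f_k .
\]
Thus $P_\eps E_\eps f_k\EC f_k$ as $\eps\to0$. The Gram matrix of these
vectors tends to the identity, and the Gram--Schmidt process yields the
required $v_k^\eps$. This proves Theorem~\ref{t:weighted} and, by
Lemma~\ref{l:weight}, Theorem~\ref{t:stable}. \qed

\begin{remark}
Formula \eqref{eq:E} was used only in Lemma~\ref{l:interior}\,(ii). Both
theorems therefore hold for any linear maps $E_\eps$ such that $E_\eps u\to u$
for all $u$. One example is a fixed extension to $H^1(\R^N)$ followed by
restriction to $\Omega_\eps$.
\end{remark}

\section{Proof of Theorem \ref{t:degenerate}}\label{s:degenerate}

As in \cite{FL}, we test with the space $X$ of polynomials of degree at most
$n$ in the variable $x_1$, but we take $x_1$ to be the first coordinate of the
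chart $V_j$. Elements of $X$ then do not depend on $x_N$. Since $\dim X=n+1$
is finite, there is a constant $M$ such that $p^2+|\nabla p|^2\le M$ on $B_R$
for all $p\in X$ with $\int_{W_j}p^2\,dx'=1$.

Fix $t>0$ and let $Z_\eps=\{x'\in W_j:J_{\eps,j}(x')\le t\}$. If $\eps$ is so
small that $M|Z_\eps|\le1/2$, then every such $p$ satisfies
\[
\int_{\partial\Omega_\eps}p^2\,dS\ge t\int_{W_j\setminus Z_\eps}p^2\,dx'
\ge\frac t2,\qquad
\int_{\Omega_\eps}|\nabla p|^2\,dx\le M|B_R| .
\]
The minimax principle for $S_\eps$ gives $\lambda_n^\eps\le2M|B_R|/t$. As $t$
is arbitrary, $\lambda_n^\eps\to0$. \qed

\begin{remark}
The hypothesis forces $\Per(\Omega_\eps)\to\infty$, so
Theorem~\ref{t:degenerate} can also be deduced from the deeper isoperimetric
bound of Colbois, El Soufi and Girouard \cite{CEG}.
\end{remark}

\end{document}
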